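\documentclass[pre,aps,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\Gcl}{\mathcal{G}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\bt}{\boldsymbol{\theta}}

\begin{document}
\title{Sharp bounds on the escape time distribution for multi-variate $\alpha$-stable noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first passage time from a $d$-dimensional ball for a free particle driven by an arbitrary symmetric $\alpha$-stable noise. Its mean is known to depend on the spectral measure only through the total mass. We prove that the whole distribution lies, in the convex order, between two laws with this same mean: the Mittag-Leffler law of index $\alpha/2$ and the law of the escape time from an interval. Both bounds are optimal and independent of the dimension. For escape from the center, the relative variance exceeds its Mittag-Leffler value by an amount comparable to the inverse of an effective dimension of the noise. Finally, we show that the decay rate of the survival probability distinguishes spherical L\'evy flights from every other symmetric $\alpha$-stable noise with the same mean escape time.
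\end{abstract}
\maketitle

\section{Introduction}

L\'evy flights are the basic Markovian model of transport with heavy-tailed jumps \cite{metzler}. In one dimension a symmetric $\alpha$-stable noise is fixed by its stability index and its scale, and the mean first passage time (MFPT) from an interval is known exactly \cite{getoor,zoia}. In higher dimensions the scale is replaced by a spectral measure $\Lambda$, which assigns an intensity to each jump direction \cite{st}. The uniform measure gives spherical L\'evy flights, for which Getoor found the first two moments of the escape time from a ball \cite{getoor}. Equal masses on the coordinate axes give Cartesian L\'evy flights.

Szczepaniec and Dybiec \cite{sd} compared these two cases. They observed that the MFPT from a ball scales as $d^{-\alpha/2}$ in the first and as $1/d$ in the second, and conjectured an exact formula for the Cartesian case. They also proposed the escape process as a way of telling multi-variate noises apart. The question of the mean has since been settled. Ryznar \cite{ryznar} proved that for every symmetric $\alpha$-stable noise the MFPT from the ball of radius $R$, starting at $\bx_0$, is
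\begin{equation}
 \E\tau=\frac{(R^2-|\bx_0|^2)^{\alpha/2}}{\Gamma(1+\alpha)\,|\Lambda|},
 \label{eq:mean}
\end{equation}
where $|\Lambda|$ is the total mass of $\Lambda$. The underlying identity also appears in \cite{rosoton}. Thus the two scalings of \cite{sd} reflect only the total mass, and once the unit of time is fixed the mean says nothing about the directions of jumps.

Less is known beyond the mean. For Cartesian flights and their position-dependent versions there are two-sided estimates of the killed heat kernel \cite{chz} and of the exit radius \cite{kr}, with unspecified constants that depend on the dimension. For heavy-tailed random walks in growing dimension, the squared distance from the origin is known to approach a subordinator under suitable conditions \cite{kmr}. We are not aware of sharp bounds on the law of $\tau$ that cover general spectral measures.

In this paper we extend the identity~(\ref{eq:mean}) to optimal inequalities for all convex functions of the escape time. For every dimension, spectral measure, starting point and convex $f$ we show that
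\begin{equation}
 \E f(T_\infty)\leqslant \E f(\tau)\leqslant \E f(T_1).
 \label{eq:main}
\end{equation}
Here $T_1$ is the escape time of a one-dimensional flight and $T_\infty$ is a Mittag-Leffler variable. Equation~(\ref{eq:mean}) is the case of linear $f$. We then determine, up to factors depending only on $\alpha$, the distance of $\tau$ from the lower bound. Finally, we return to the problem of distinguishing spherical from Cartesian flights.

Two ideas are borrowed. The restriction of radial functions to straight lines is taken from \cite{rosoton,ryznar,kr}, and the comparison of Markov processes through their generators is a standard method \cite{br}. The new step is to use a class of radial functions for which the generator is monotone in the jump direction and which contains the integrated survival probability.

\section{Model and results}

\subsection{1D motivation}

Throughout, $0<\alpha<2$, $(z)_j=\Gamma(z+j)/\Gamma(z)$, and
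\[
 s=\frac{\alpha}{2},\qquad m=\frac{1}{\Gamma(1+\alpha)},\qquad \kappa=\frac{\Gamma(1+\alpha)}{\Gamma(1+s)}.
\]
The one-dimensional flight with characteristic function $e^{-t|k|^\alpha}$ makes jumps $h$ with intensity
\[
 \nu(dh)=c\,|h|^{-1-\alpha}dh,\qquad c=\frac{\Gamma(1+\alpha)\sin\pi s}{\pi}=\frac{s\kappa}{\Gamma(1-s)}.
\]
Let this flight move in $\mathbb{R}^d$ along a line with unit direction $\bt$. A jump changes the squared distance $y=|\bx|^2$ according to
\[
 y\;\to\; y+2ah+h^2,\qquad a=\langle\bx,\bt\rangle,\qquad a^2\leqslant y .
\]
The extreme case $a^2=y$ is motion along a diameter. In the opposite case $a=0$ each jump adds $h^2$ to $y$. These are the jumps of the $s$-stable subordinator $S(t)$ with $\E e^{-\lambda S(t)}=e^{-t\kappa\lambda^s}$, whose potential operator is
\begin{equation}
 Ig(y)=\int_0^\infty \E\, g(y+S(t))\,dt=sm\int_y^\infty (z-y)^{s-1}g(z)\,dz .
 \label{eq:I}
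\end{equation}

The dependence on $a$ becomes explicit for functions of the form $F=Ig$. Let $\Gcl$ be the class of bounded functions on $[0,\infty)$ that are smooth on $[0,1)$ and vanish on $[1,\infty)$. Formulas for members of $\Gcl$ are always meant on $[0,1)$. If $g\in\Gcl$, then $Ig$ belongs to $\Gcl$ and is continuous. In particular, $g=1$ gives
\[
 u(y)=m(1-y)^s .
\]

Let $Z$ have the law $\mathrm{Beta}(1-s,s+\frac12)$. Let $Z'$ be the product of independent $\mathrm{Beta}(2-s,s)$ and $\mathrm{Beta}(1,\frac12)$ variables. Define
\begin{equation}
 D_a g(y)=\alpha\,\E\,\frac{g(y-a^2Z)-g(y)}{Z}.
 \label{eq:D}
\end{equation}

\begin{lemma}\label{lem:line}
Let $g\in\Gcl$, $F=Ig$ and $a^2\leqslant y<1$, and write $F_h=F(y+2ah+h^2)$. Then, with principal values at $h=0$,
\begin{align}
 J_0&:=\int [F_h-F(y)]\,\nu(dh)=-g(y)+D_ag(y),\label{eq:J0}\\
 J_1&:=\int hF_h\,\nu(dh)=-\alpha a\,\E\, g(y-a^2Z),\label{eq:J1}\\
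 J_2&:=\int h^2F_h\,\nu(dh)=s\int_y^\infty g(z)\,dz+\alpha(1-s)a^2\,\E\, g(y-a^2Z').\label{eq:J2}
\end{align}
\end{lemma}

\begin{proof}
First take $g(y)=e^{-\lambda y}$ on the whole line, with $\mathrm{Re}\,\lambda>0$, so that $F=g/(\kappa\lambda^s)$. Expand $e^{-2\lambda ah}$ in powers of $h$ and use
\[
 \int (e^{-\lambda h^2}-1)\,\nu(dh)=c\,\Gamma(-s)\lambda^s,\qquad
 \int h^{2j}e^{-\lambda h^2}\nu(dh)=c\,\Gamma(j-s)\lambda^{s-j}\quad(j\geqslant1).
\]
With $w=\lambda a^2$ this gives
\[
 \frac{J_0}{g(y)}=-\sum_{j\geqslant0}\frac{(-s)_j}{(\frac12)_j}\frac{w^j}{j!},\qquad
 \frac{J_1}{g(y)}=-\alpha a\sum_{j\geqslant0}\frac{(1-s)_j}{(\frac32)_j}\frac{w^j}{j!},\qquad
 \frac{J_2}{g(y)}=\frac{s}{\lambda}\sum_{j\geqslant0}\frac{(1-s)_j}{(\frac12)_j}\frac{w^j}{j!}.
\]
The moments of $Z$ and $Z'$ are
\[
 \E Z^j=\frac{(1-s)_j}{(\frac32)_j},\qquad \E Z'^j=\frac{(2-s)_j}{(j+1)(\frac32)_j}.
\]
Hence the three expressions equal $-1+\alpha\E[(e^{wZ}-1)/Z]$, $-\alpha a\,\E e^{wZ}$ and $s/\lambda+\alpha(1-s)a^2\E e^{wZ'}$, as claimed.

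By Fourier inversion, any $g\in C_c^\infty(\mathbb{R})$ is a superposition of the functions $e^{-(1+i\omega)y}$ with a rapidly decreasing weight. After symmetrization in $h$, all the integrals above converge absolutely, with bounds polynomial in $\omega$. The identities therefore hold for such $g$.

For $g\in\Gcl$, extend $g$ smoothly to the left of $0$ and cut it off smoothly near $1$. As the cutoff is removed, $F$ converges uniformly on $[0,\infty)$, and with all derivatives on compact subsets of $[0,1)$. Both sides of Eqs.~(\ref{eq:J0})--(\ref{eq:J2}) pass to the limit.
\end{proof}

Equation~(\ref{eq:D}) shows the property on which the main result rests:
\begin{equation}
 \text{if $g$ is non-increasing, then $D_ag(y)$ is non-decreasing in $a^2$.}
 \label{eq:mono}
\end{equation}
If $g$ is strictly decreasing, then $D_ag(y)$ is strictly increasing in $a^2$.

\subsection{Escape in $d$ dimensions}

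We consider the free motion $d\bx=d\boldsymbol{L}_\alpha(t)$, $\bx(0)=\bx_0$, where
\[
 \E\, e^{i\langle\bk,\boldsymbol{L}_\alpha(t)\rangle}=e^{-t\psi(\bk)},\qquad
 \psi(\bk)=\int|\langle\bk,\bt\rangle|^\alpha\Lambda(d\bt).
\]
The spectral measure $\Lambda$ is any non-zero finite symmetric measure on the unit sphere. For Cartesian flights with scale $\sigma$ one has $|\Lambda|=d\sigma^\alpha$. For spherical flights $|\Lambda|=\sigma^\alpha\sqrt{\pi}\,\Gamma(\frac{d+\alpha}{2})/[\Gamma(\frac d2)\Gamma(\frac{1+\alpha}{2})]$.

We measure length in units of $R$ and time in units of $R^\alpha/|\Lambda|$. From now on, therefore, $\Lambda$ is a probability measure, $\Omega$ is the open unit ball, $\bx_0\in\Omega$, and
\[
 \tau=\inf\{t\geqslant0:\bx(t)\notin\Omega\},\qquad y_0=|\bx_0|^2 .
\]

For $n=1,2,\dots$ let $T_n$ be the escape time of the spherical flight in $\mathbb{R}^n$, in the same units and with the same initial distance from the center. Thus $T_1$ is the escape time from $(-1,1)$. Let $T_\infty$ be the first time at which $y_0+S(t)\geqslant1$. It has the Mittag-Leffler law of index $s$ \cite{bingham}, with moments
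\[
 \E T_\infty^j=\frac{j!\,\Gamma(1+s)^j}{\Gamma(1+js)}\,u(y_0)^j .
\]
We write $\xi\preceq\xi'$ if $\E f(\xi)\leqslant\E f(\xi')$ for all convex $f$. For non-negative integrable variables this is equivalent to equality of the means together with $\E(\xi-t)_+\leqslant\E(\xi'-t)_+$ for all $t>0$ \cite{ss}.

\begin{theorem}\label{th:main}
For every $d$, $\Lambda$ and $\bx_0$,
\begin{equation}
 T_\infty\preceq\tau\preceq T_1 .
 \label{eq:order}
\end{equation}
Spherical flights are ordered by dimension,
\begin{equation}
 T_\infty\preceq\dots\preceq T_3\preceq T_2\preceq T_1 .
 \label{eq:chain}
\end{equation}
These laws are all different, and $T_n\to T_\infty$ in distribution. The time $\tau$ has the law of $T_1$ if and only if $\Lambda$ is concentrated on one pair $\pm\bt$ and $\bx_0$ is a multiple of $\bt$. In particular, neither bound in Eq.~(\ref{eq:order}) can be improved.
\end{theorem}

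We prepare the proof in three steps.

\emph{Dynkin's formula.} The generator of the motion is
\[
 \Lop\Phi(\bx)=\int\Lambda(d\bt)\int[\Phi(\bx+h\bt)-\Phi(\bx)]\,\nu(dh).
\]
Jumps longer than $2$ occur at a positive rate, so $\tau$ has an exponentially bounded tail. Let $\Phi$ be continuous on $\mathbb{R}^d$, smooth in $\Omega$ and zero outside $\Omega$. Dynkin's formula holds up to the exit time $\tau_r$ from the ball of radius $r<1$. By quasi-left continuity, $\tau_r\uparrow\tau$ and $\Phi(\bx(\tau_r))\to0$ almost surely as $r\uparrow1$. Hence
\begin{equation}
 \Phi(\bx_0)=-\E\int_0^\tau\Lop\Phi(\bx(t))\,dt
 \label{eq:dynkin}
\end{equation}
whenever $\Lop\Phi$ is bounded in $\Omega$ from above or from below.

We regard functions of $y$ as functions of $\bx$ through $y=|\bx|^2$, and we evaluate time integrals along the trajectory. By Eq.~(\ref{eq:J0}),
\begin{equation}
 \Lop Ig=-g(y)+\int D_{\langle\bx,\bt\rangle}g(y)\,\Lambda(d\bt).
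 \label{eq:LIg}
\end{equation}
The choice $g=1$ recovers the known mean $\E\tau=u(y_0)$. The Markov property then gives
\begin{equation}
 \E(\tau-t)_+=\E\big[u(|\bx(t)|^2);\,\tau>t\big],\qquad \E\tau^2=2\,\E\int_0^\tau u\,dt .
 \label{eq:markov}
\end{equation}

\emph{Spherical flights.} Let $\Theta_n$ be the square of one coordinate of a uniform unit vector in $\mathbb{R}^n$, so that $\Theta_1=1$. Let $W_n$ have the law $\mathrm{Beta}(n/2,s)$. Put $\Theta_\infty=0$ and $W_\infty=1$. The next lemma is a form of the known factorization of the radial fractional Laplacian \cite{rubin,cpp}. We derive it in the form needed here.

\begin{lemma}\label{lem:sph}
Let $1\leqslant n\leqslant\infty$, $p\in\Gcl$, and $g(y)=\E\, p(yW_n)$ for $y<1$. Then
\begin{equation}
 g(y)-\E\, D_{\sqrt{y\Theta_n}}\,g(y)=p(y),\qquad \E\int_0^{T_n}p\,dt=Ig(y_0).
 \label{eq:sph}
\end{equation}
For $n=\infty$ the time integral is taken along $y_0+S(t)$.
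\end{lemma}

\begin{proof}
For $n=\infty$ this is Eq.~(\ref{eq:I}). Let $n<\infty$ and $p(y)=y^j$, so that $g(y)=y^j(\frac n2)_j/(\frac n2+s)_j$. For $l\geqslant1$ we have $\E\Theta_n^l=(\frac12)_l/(\frac n2)_l$ and $\alpha\E Z^{l-1}=-(-s)_l/(\frac12)_l$. The binomial theorem and the Chu--Vandermonde identity give
\[
 g(y)-\E\, D_{\sqrt{y\Theta_n}}\,g(y)=g(y)\sum_{l=0}^j\frac{(-j)_l(-s)_l}{(\frac n2)_l\,l!}
 =g(y)\,\frac{(\frac n2+s)_j}{(\frac n2)_j}=y^j .
\]
A general $p$ can be approximated by polynomials in $C^1[0,y]$, which proves the first identity. The second follows from Eqs.~(\ref{eq:dynkin}) and~(\ref{eq:LIg}).
\end{proof}

\emph{The survival probability.} We need two standard facts.

(i) For every $\Lambda$, the probability $\Prob(\tau>t)$ does not increase when $\bx_0$ moves outward along a ray from the origin. Indeed, Anderson's inequality \cite{anderson} states that $\Prob(G+\rho v\in K)$ is non-increasing in $\rho\geqslant0$ for a centered Gaussian vector $G$, a fixed vector $v$ and a symmetric convex set $K$. Symmetric stable vectors are mixtures of centered Gaussian vectors \cite[Chap.~3]{st}. Apply this to the event that $|\bx(t_i)|\leqslant r$ at all points of a finite grid in $[0,t]$, refine the grid, and let $r\uparrow1$.

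(ii) The function $p_n(t,y_0)=\Prob(T_n>t)$ is smooth on $(0,\infty)\times[0,1)$. For $n=\infty$ it equals $\Prob(S(t)<1-y_0)$, which is smooth and decreasing in $y_0$. For finite $n$ it solves the fractional heat equation in the ball, and all its time derivatives are bounded for $t$ away from $0$ \cite[Sec.~5]{fr}. Each time derivative thus solves a fractional Poisson equation whose right-hand side is a multiple of the next one. Iterating the interior Schauder estimates \cite{rs} gives smoothness in $\bx_0$. A smooth radial function is a smooth function of $|\bx_0|^2$ \cite{whitney}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $1\leqslant n\leqslant\infty$ and put $U(t,y_0)=\E(T_n-t)_+$, with $U=0$ for $y_0\geqslant1$. Then $\partial_tU=-p_n$ and $0\leqslant u-U(t,\cdot)\leqslant t$. The Markov property gives $U(t,y_0)=\E\int_0^{T_n}p_n(t,\cdot)\,dt'$. So, by Lemma~\ref{lem:sph},
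\[
 U(t,\cdot)=Ig_t,\qquad g_t(y)=\E\, p_n(t,yW_n).
\]
By (i) and (ii), $g_t$ belongs to $\Gcl$ and is non-increasing, and $U$ is of class $C^{1,2}$ for $t>0$, $y<1$. Now apply to $U$ the generator of an arbitrary noise $\Lambda$. Equations~(\ref{eq:LIg}) and~(\ref{eq:sph}) give
\begin{equation}
 (\Lop-\partial_t)U=\int D_{\langle\bx,\bt\rangle}g_t(y)\,\Lambda(d\bt)-\E\, D_{\sqrt{y\Theta_n}}\,g_t(y).
 \label{eq:key}
\end{equation}

Suppose that for every unit vector $\boldsymbol{e}$ the variable $\langle\boldsymbol{e},\bt\rangle^2$, with $\bt$ drawn from $\Lambda$, is stochastically smaller than $\Theta_n$. By property~(\ref{eq:mono}), the right-hand side of Eq.~(\ref{eq:key}) is then non-positive. Let $0<\delta<t$. Apply Dynkin's formula to $U(t-t',|\bx(t')|^2)$ up to the time $t'=\min(\tau_r,t-\delta)$, and let $r\uparrow1$. This yields
\[
 \E\big[U(\delta,|\bx(t-\delta)|^2);\,\tau>t-\delta\big]\leqslant U(t,y_0).
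\]
By Eq.~(\ref{eq:markov}), the left-hand side differs from $\E(\tau-t+\delta)_+$ by at most $\delta$. Letting $\delta\to0$ we obtain $\E(\tau-t)_+\leqslant\E(T_n-t)_+$. The means are equal, so $\tau\preceq T_n$.

If instead $\langle\boldsymbol{e},\bt\rangle^2$ is stochastically larger than $\Theta_n$ for every $\boldsymbol{e}$, the inequalities are reversed and $T_n\preceq\tau$.

Since $\Theta_\infty=0\leqslant\langle\boldsymbol{e},\bt\rangle^2\leqslant1=\Theta_1$, Eq.~(\ref{eq:order}) follows. With independent standard Gaussian variables $N_i$, the ratio $N_1^2/(N_1^2+\dots+N_n^2)$ has the law of $\Theta_n$ and decreases in $n$. This proves Eq.~(\ref{eq:chain}).

Next, Lemma~\ref{lem:sph} with $p=2u$ reproduces Getoor's second moment,
\begin{equation}
 \E T_n^2=2sm^2\int_{y_0}^1(z-y_0)^{s-1}\,\E(1-zW_n)^s\,dz .
 \label{eq:second}
\end{equation}
The variables $W_n$ increase strictly in the stochastic order and tend to $1$. Hence $\E T_n^2$ decreases strictly to $\E T_\infty^2$. For $0\leqslant\xi$ and $\xi\preceq\xi'$, Taylor's formula gives
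\[
 \E f(\xi')-\E f(\xi)=\int_0^\infty f''(t)\big[\E(\xi'-t)_+-\E(\xi-t)_+\big]dt ,
\]
where the bracket is non-negative. Consequently
\begin{equation}
 |\E f(\xi')-\E f(\xi)|\leqslant\tfrac12\sup|f''|\;(\E\xi'^2-\E\xi^2),
 \label{eq:zol}
\end{equation}
and $T_n\to T_\infty$ in distribution.

Finally, take the strictly decreasing function $g(y)=2\E\, u(yW_1)$. Equations~(\ref{eq:dynkin})--(\ref{eq:sph}) give
\[
 \E T_1^2-\E\tau^2=\E\int_0^\tau dt\int\big[D_{|\bx|}g(y)-D_{\langle\bx,\bt\rangle}g(y)\big]\Lambda(d\bt).
\]
The integrand is positive unless $\bx$ is a multiple of $\bt$. For each $t>0$ we have $\bx(t)\neq0$ almost surely. Equality of the second moments therefore forces $\Lambda$ to be concentrated on one pair $\pm\bt$, and then $\bx_0$ must be a multiple of $\bt$. The converse is immediate.
\end{proof}

Theorem~\ref{th:main} bounds all moments of order at least one, the Laplace transform and the exponential moments of $\tau$. As an example, take the Cauchy noise, $\alpha=1$, and $\bx_0=0$. Equation~(\ref{eq:second}) gives $\E T_\infty^2=\pi/2$. For $n=1$ it gives $4/\pi$ times the integral of the complete elliptic integral $E(k)$ over $0<k<1$. Thus, in every dimension and for every spectral measure,
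\[
 0.571\approx\frac{\pi}{2}-1\;\leqslant\;\frac{\mathrm{Var}\,\tau}{(\E\tau)^2}\;\leqslant\;\frac{2+4\mathsf{G}}{\pi}-1\approx0.803,
\]
where $\mathsf{G}$ is Catalan's constant.

The proof uses $\Lambda$ only through the pointwise sign of Eq.~(\ref{eq:key}). Hence Eq.~(\ref{eq:order}) also holds for the position-dependent Cartesian flights of \cite{kr}, for which Dynkin's formula and quasi-left continuity are established there, provided the total spectral mass equals one at every point.

\subsection{Escape in high dimensions}

From now on the particle starts at the center, so that $\E\tau=m$. The distance from the Mittag-Leffler law is governed by the matrix of second moments of the jump direction. Define
\[
 \Sigma=\int\bt\bt^{T}\Lambda(d\bt),\qquad d_{\rm eff}=\frac{1}{\mathrm{tr}\,\Sigma^2}.
\]
Since $\mathrm{tr}\,\Sigma=1$, we have $1\leqslant d_{\rm eff}\leqslant d$. Both spherical and Cartesian flights have $d_{\rm eff}=d$.

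\begin{theorem}\label{th:var}
For $\bx_0=0$ and every $d$ and $\Lambda$,
\begin{equation}
 \frac{\alpha^3}{(2+\alpha)(1+2\alpha)}\,\frac{1}{d_{\rm eff}}\;\leqslant\;
 \frac{\E\tau^2}{(\E\tau)^2}-\frac{2\,\Gamma(1+\alpha/2)^2}{\Gamma(1+\alpha)}\;\leqslant\;\frac{12\alpha^2}{d_{\rm eff}} .
 \label{eq:var}
\end{equation}
For fixed $\alpha$ and any sequence of noises, $\tau\to T_\infty$ in distribution if and only if $d_{\rm eff}\to\infty$.
\end{theorem}

\begin{proof}
Put $\varepsilon=\mathrm{tr}\,\Sigma^2$ and $q(\bx)=\langle\bx,\Sigma\bx\rangle$. Let $\eta\leqslant\sqrt\varepsilon$ be the largest eigenvalue of $\Sigma$. The middle expression in Eq.~(\ref{eq:var}) is $\Delta/m^2$, where $\Delta=\E\tau^2-\E T_\infty^2$. Equations~(\ref{eq:dynkin})--(\ref{eq:markov}) with $g=2u$ give
\begin{equation}
 \Delta=\E\int_0^\tau dt\int D_{\langle\bx,\bt\rangle}(2u)(y)\,\Lambda(d\bt).
 \label{eq:Delta}
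\end{equation}
On $(0,1]$ the function $z^s$ has first derivative at least $s$ and second derivative at most $-s(1-s)$. Since $1-y+a^2Z\leqslant1$, it follows that
\begin{equation}
 \alpha^2m\,a^2\leqslant D_a(2u)(y)\leqslant\alpha^2m\,a^2(1-y)^{s-1}-b\,a^4,\qquad b=\alpha s(1-s)m\,\E Z>0 .
 \label{eq:Dbounds}
\end{equation}
The average of $a^2=\langle\bx,\bt\rangle^2$ over $\Lambda$ is $q$. Therefore
\begin{equation}
 \alpha^2mQ\leqslant\Delta\leqslant\alpha^2mQ',\qquad Q=\E\int_0^\tau q\,dt,\qquad Q'=\E\int_0^\tau q\,(1-y)^{s-1}dt .
 \label{eq:Q}
\end{equation}

To estimate $Q$ and $Q'$ we use the test function $\Phi=q\,Ig$. Expanding $q(\bx+h\bt)$ in $h$ gives
\begin{equation}
 \Lop\Phi=\int\big[qJ_0+2\langle\bt,\Sigma\bx\rangle J_1+\langle\bt,\Sigma\bt\rangle J_2\big]\Lambda(d\bt),
 \label{eq:product}
\end{equation}
with $J_0,J_1,J_2$ as in Lemma~\ref{lem:line}. Note that $\int\langle\bt,\Sigma\bt\rangle\Lambda(d\bt)=\varepsilon$. Since $\Phi(0)=0$, Eq.~(\ref{eq:dynkin}) reads $\E\int_0^\tau\Lop\Phi\,dt=0$.

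For the lower bound take $g=1$. Then $\Lop\Phi$ is bounded, and
\[
 \Lop\Phi\geqslant-q-2\alpha\langle\bx,\Sigma^2\bx\rangle+s\varepsilon(1-y)\geqslant-(1+2\alpha)q+s\varepsilon(1-y).
\]
Hence $(1+2\alpha)Q\geqslant s\varepsilon\,\E\int_0^\tau(1-y)\,dt$. For $g=1-y$, Eq.~(\ref{eq:LIg}) gives $\Lop Ig=-(1-y)+\alpha q$, so
\[
 \E\int_0^\tau(1-y)\,dt\geqslant Ig(0)=\frac{m}{1+s}.
\]
Together with Eq.~(\ref{eq:Q}), this is the left inequality in Eq.~(\ref{eq:var}).

For the upper bound take $g=(1+\delta-y)^{s-1}$ with $\delta>0$. This function is positive and increasing, so Lemma~\ref{lem:line} gives
\[
 J_0\leqslant-g,\qquad |J_1|\leqslant\alpha|a|g,\qquad J_2\leqslant(1-y)^s+\alpha a^2g .
\]
We have $\langle\bt,\Sigma\bt\rangle\leqslant\eta$, and by the Cauchy--Schwarz inequality
\[
 \int|\langle\bt,\Sigma\bx\rangle\langle\bt,\bx\rangle|\,\Lambda(d\bt)\leqslant\sqrt{\langle\bx,\Sigma^3\bx\rangle\,q}\leqslant\eta q .
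\]
Equation~(\ref{eq:product}) thus yields $\Lop\Phi\leqslant-(1-3\alpha\eta)\,qg+\varepsilon(1-y)^s$. Integrate up to $\tau$, use Eq.~(\ref{eq:markov}), and let $\delta\to0$. For $3\alpha\eta<1$ we obtain
\begin{equation}
 \Delta\leqslant\alpha^2mQ'\leqslant\frac{\alpha^2\varepsilon}{2(1-3\alpha\eta)}\,\E\tau^2 .
 \label{eq:fine}
\end{equation}
Equation~(\ref{eq:markov}) also shows that $\E\tau^2\leqslant2m^2$. If $3\alpha\eta\leqslant0.9$, then Eq.~(\ref{eq:fine}) gives $\Delta\leqslant10\alpha^2\varepsilon m^2$. Otherwise $\alpha^2\varepsilon>0.09$, and $\Delta\leqslant\E\tau^2-m^2\leqslant m^2\leqslant12\alpha^2\varepsilon m^2$.

If $d_{\rm eff}\to\infty$, then $\Delta\to0$, and Eq.~(\ref{eq:zol}) gives convergence in distribution. Conversely, Theorem~\ref{th:main} gives $\E\tau^3\leqslant\E T_1^3<\infty$. Convergence in distribution therefore implies $\Delta\to0$, and hence $d_{\rm eff}\to\infty$.
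\end{proof}

\subsection{Spherical and Cartesian L\'evy flights}

By Theorem~\ref{th:var}, the escape times of spherical and Cartesian flights have the same limit law as $d\to\infty$. In each finite dimension $d\geqslant2$ they nevertheless differ. By fact (i) and the Markov property, $\Prob(\tau>t)$ is submultiplicative in $t$ when $\bx_0=0$. So the decay rate
\[
 \gamma(\Lambda)=-\lim_{t\to\infty}\frac1t\ln\Prob(\tau>t)
\]
exists. We write $\gamma_n$ for the decay rate of $T_n$.

\begin{theorem}\label{th:disc}
Let $\bx_0=0$ and $d\geqslant2$.

(a) For every $\Lambda$ we have $\gamma_1\leqslant\gamma(\Lambda)\leqslant\gamma_d$. The equality $\gamma(\Lambda)=\gamma_d$ holds if and only if $\Lambda$ is uniform.

(b) For each $\alpha$ and all sufficiently large $d$, the escape time of the Cartesian flight has a strictly smaller variance than $T_d$. For such $d$ the two escape times are not comparable in the convex order.
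\end{theorem}

\begin{proof}
(a) If $\tau\preceq T_n$, then $\Prob(\tau>t+1)\leqslant\E(\tau-t)_+\leqslant\E(T_n-t)_+$, and so $\gamma(\Lambda)\geqslant\gamma_n$. The case $n=1$ is the lower bound.

For the upper bound consider the quadratic form
\[
 \mathcal{E}_\Lambda(f,f')=(2\pi)^{-d}\int\psi(\bk)\hat f(\bk)\overline{\hat f'(\bk)}\,d\bk .
\]
Let $\lambda(\Lambda)$ be the infimum of $\mathcal{E}_\Lambda(f,f)/\|f\|_2^2$ over $C_c^\infty(\Omega)$. The killed semigroup has norm $e^{-\lambda(\Lambda)t}$ on $L^2(\Omega)$. By symmetry and fact (i), its norms on $L^1$ and $L^\infty$ are at most $\Prob(\tau>t)$. Interpolation gives $\gamma(\Lambda)\leqslant\lambda(\Lambda)$.

Denote the uniform case by the index $0$. Its heat kernel is bounded, so $\lambda_0=\gamma_d$. Its ground state $\varphi$ is radial, positive, bounded and smooth in $\Omega$. By Lemma~\ref{lem:sph}, $\varphi=\lambda_0 Ig$ with $g(y)=\E\varphi(yW_d)$. This $g$ is bounded above and below by positive constants, so $\varphi$ is comparable to $(1-y)^s$.

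The average of $\psi$ over a sphere centered at the origin is the same for all probability measures $\Lambda$. As $\hat\varphi$ is radial, $\mathcal{E}_\Lambda(\varphi,\varphi)=\mathcal{E}_0(\varphi,\varphi)$. Moreover, $\varphi$ is a limit of functions from $C_c^\infty(\Omega)$ in the Sobolev space $H^s$, whose norm controls $\mathcal{E}_\Lambda$. Hence $\gamma(\Lambda)\leqslant\lambda(\Lambda)\leqslant\gamma_d$.

Suppose that $\gamma(\Lambda)=\gamma_d$. Then $\varphi$ is a minimizer for both forms, so
\[
 \mathcal{E}_\Lambda(\varphi,f)=\lambda_0\int\varphi f\,d\bx=\mathcal{E}_0(\varphi,f)\qquad\text{for real } f\in C_c^\infty(\Omega).
\]
Take $f=H(\nabla)f_0$, where $f_0\in C_c^\infty(\Omega)$ is radial and $H$ is a real homogeneous harmonic polynomial of degree $2j\geqslant2$. In polar coordinates the identity becomes
\[
 \int_{|\bk|=1}(\psi-\psi_0)H\,d\bk\;\times\int_0^\infty r^{\alpha+2j+d-1}\hat\varphi(r)\hat f_0(r)\,dr=0 .
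\]
The second factor is a non-zero multiple of
\[
 \mathcal{E}_0\big(\varphi,(\nabla^2)^jf_0\big)=\lambda_0\int\varphi\,(\nabla^2)^jf_0\,d\bx .
\]
If it vanished for all radial $f_0$, then $(\nabla^2)^j\varphi=0$ in $\Omega$. The smooth radial function $\varphi$ would then be a polynomial in $y$, which is impossible for a function comparable to $(1-y)^s$ with $0<s<1$.

So $\psi-\psi_0$ is orthogonal to all spherical harmonics of even positive degree. It is also even and has zero mean on the sphere. Hence $\psi=\psi_0$. For $\alpha<2$ the exponent determines the symmetric spectral measure \cite[Chap.~2]{st}, so $\Lambda$ is uniform.

(b) For spherical flights, Eq.~(\ref{eq:second}) and the concavity of $z^s$ give
\[
 \Delta_{\rm sph}\geqslant2s^2m^2\int_0^1z^s\,\E\big[(1-W_d)(1-zW_d)^{s-1}\big]dz .
\]
As $d\to\infty$, the variable $d(1-W_d)/2$ converges in distribution to a Gamma variable with mean $s$. Also $\E T_\infty^2=2sm^2B(s,s+1)$, where $B$ is the Beta function. Fatou's lemma yields
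\begin{equation}
 \liminf_{d\to\infty}d\,\Delta_{\rm sph}\geqslant4s^3m^2B(s+1,s)=\frac{\alpha^2}{2}\,\E T_\infty^2 .
 \label{eq:sphlim}
\end{equation}

For Cartesian flights $\varepsilon=\eta=1/d$. We now keep the quartic term of Eq.~(\ref{eq:Dbounds}) in Eq.~(\ref{eq:Delta}). Together with the second inequality of Eq.~(\ref{eq:fine}), this gives for $d>3\alpha$
\begin{equation}
 d\,\Delta_{\rm Cart}\leqslant\frac{\alpha^2\,\E\tau^2}{2(1-3\alpha/d)}-b\,\E\int_0^\tau\sum_{i=1}^dx_i^4\,dt .
 \label{eq:cart}
\end{equation}
By Theorem~\ref{th:var}, the first term tends to $\frac{\alpha^2}{2}\E T_\infty^2$. It remains to bound the last expectation from below uniformly in $d$.

Jumps longer than $1/2$ form a Poisson process whose rate and length distribution do not depend on $d$. The other jumps form an independent martingale $\boldsymbol{M}$ with $\E|\boldsymbol{M}(t)|^2=Ct$, where $C$ does not depend on $d$. By Doob's inequality there is $t_0>0$, independent of $d$, such that $\sup_{t\leqslant t_0}|\boldsymbol{M}(t)|\leqslant1/8$ with probability at least $1/2$.

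Require in addition that exactly one long jump occurs in $[0,t_0]$, that it occurs before $t_0/2$, and that it is shorter than $3/4$. The joint event has probability bounded below independently of $d$. On this event $\tau>t_0$, and one coordinate has modulus at least $3/8$ throughout $[t_0/2,t_0]$. This is the required lower bound.

Equations~(\ref{eq:sphlim}) and~(\ref{eq:cart}) now give $\Delta_{\rm Cart}<\Delta_{\rm sph}$ for large $d$, which excludes $T_d\preceq\tau$. The relation $\tau\preceq T_d$ would imply $\gamma(\Lambda)\geqslant\gamma_d$, which is excluded by (a).
\end{proof}

\section{Summary and Conclusions}

The mean escape time from a ball depends on a symmetric $\alpha$-stable noise only through the total mass of its spectral measure. We have determined how much the rest of the distribution can vary. In the convex order, fluctuations are largest when all jumps lie along one diameter, and they are never smaller than those of the Mittag-Leffler law of index $\alpha/2$. Spherical flights pass monotonically from the first extreme to the second as the dimension grows. For a general noise and escape from the center, the excess of the relative variance over its Mittag-Leffler value is of order $1/d_{\rm eff}$, with explicit constants.

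These results make precise the proposal of \cite{sd} to identify a noise from its escape statistics, even when the noise intensity is unknown. The dimensionless product $\gamma\,\E\tau$ does not depend on the radius or on the intensity. For given $d$ and $\alpha$ it is maximal for spherical flights and for no other symmetric $\alpha$-stable noise. In high dimensions Cartesian flights have a smaller variance than spherical flights with the same mean, yet a more slowly decaying tail.

We have proved this variance comparison only for large $d$, and we do not know whether it holds in every dimension. The constants in Eq.~(\ref{eq:var}) are not claimed to be optimal. Asymmetric spectral measures are not covered, because Lemma~\ref{lem:line} relies on the symmetry of the jumps.

\end{document}
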